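\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\adm}{\overline{\Lambda}}
\newcommand{\cA}{\overline{\mathcal A}}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\ch}{\rightsquigarrow}
\newcommand{\sm}{\smallsetminus}

\title{Convex realisations of infinite arc complexes\\ using strip deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite-area hyperbolic surface with nonempty geodesic boundary, possibly with cusps and with spikes, some of the spikes being decorated by horoballs. The infinitesimal deformations that shorten no closed geodesic and no distance between horoballs form a closed convex cone. Gu\'eritaud and Panda described this cone and its faces when the arc complex is finite. We remove that hypothesis. The strip map extends to a homeomorphism from an explicit compactification of the arc complex onto the projectivized cone. The faces, exposed or not, correspond to subsets bounded by laminations that satisfy a chain recurrence condition, and we compute their dimensions.
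\end{abstract}

\section{Introduction}

Cut a hyperbolic surface along an arc with ends on the boundary, and glue in a thin strip of hyperbolic plane: no closed geodesic gets shorter. This construction is due to Thurston \cite{Th}. For a compact surface with boundary, the infinitesimal deformations that lengthen closed geodesics uniformly form an open convex cone, the \emph{admissible cone}, which governs proper affine actions on Minkowski space \cite{GLM}. Danciger, Gu\'eritaud and Kassel \cite{DGK} proved that each point of this cone is, in exactly one way, a strip deformation along weighted arcs that cut the surface into disks. Panda \cite{Pa1,Pa2} extended their theorem to surfaces with decorated spikes.

These results concern the interior of the cone. Its boundary was described by Gu\'eritaud and Panda \cite{GP} for the spiked surfaces with finite arc complex: polygons, once-punctured polygons, crowns and M\"obius strips. There the strip map identifies the whole arc complex with the projectivized closed cone, and the faces are indexed by the \emph{spread subsets} of the surface. For infinite arc complexes they announce a counterpart without stating it, and to our knowledge none has appeared. In that setting a boundary point need not be a strip deformation along arcs, and a face need not be detected by any closed geodesic or horoball connection. We prove the following.

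\begin{theorem}\label{thm:A}
Let $\Pi$ be any finite-area hyperbolic surface with nonempty geodesic boundary, orientable or not, with any number of cusps, spikes and decorations of spikes. Every weakly admissible deformation of $\Pi$ is the strip deformation along a unique balanced system of disjoint arcs and rays. This identifies the projectivized closed cone with a compactification of the arc complex. The faces of the cone are in order-reversing bijection with the recurrent spread subsets of $\Pi$, and their dimensions are given by a topological formula.
\end{theorem}

The precise statements are Theorem~\ref{thm:B} and Proposition~\ref{prop:dim}. To take limits of arcs one must choose the strips coherently. We take them orthogonal to the boundary with the waist at the midpoint, whereas \cite{DGK,Pa2} allow arbitrary choices. The classification of the faces does not depend on this normalization. Its advantage is that uniqueness follows from one integration by parts along $\partial\Pi$. As a result our proofs do not use the parametrization theorems quoted above.

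Several ideas come from earlier work. Strips along geodesics that accumulate on a lamination were introduced by Goldman, Labourie, Margulis and Minsky, to describe deformations that lengthen all curves but not uniformly. We know that work only through the account in \cite[\S1]{DGK}. The cone of the one-holed torus is described in \cite{Gu}. Spread subsets, and the two-colouring used in Appendix~\ref{app:facts}, come from \cite{GP}. Our proof of surjectivity, by properness and flips, follows the strategy of \cite{DGK}. Chain recurrent laminations go back to \cite{Th}, and Bar-Natan, Ohshika and Papadopoulos \cite{BOP} use them to describe the faces of the unit sphere of Thurston's norm for closed surfaces. Our result on faces is an analogue of theirs. The principle that crossing unstretched segments have a rigid convex hull is familiar from expansive motions in the plane \cite{RSS}.

\subsection*{Plan of the paper}
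Section~\ref{sec:defs} defines the compactified arc complex and the strip map. Section~\ref{sec:main} states the main result and reduces it to two propositions, which are proved in Sections~\ref{sec:homeo} and~\ref{sec:rigid}. Section~\ref{sec:dim} computes dimensions. Appendix~\ref{app:facts} gathers standard facts on chains and laminations, and a lemma on triangulations. Appendix~\ref{app:ex} gives examples.

\section{Definitions}\label{sec:defs}

\subsection{Topological type and dimension}\label{sec:type}
Throughout, $\Pi=\wt\Pi/\Gamma$ is a connected complete hyperbolic surface of finite positive area with nonempty geodesic boundary, and $\wt\Pi\subset\mathbb H^2$ is convex. The ends of $\Pi$ are $c$ cusps and $n$ spikes. Among the spikes, $r$ are \emph{decorated} by a horoball, which is part of the metric $m$. The deformation space $\mathfrak D(\Pi)$ has dimension \cite[\S2.1]{GP}
\[ N_\Pi=-3\chi(\Pi)-c+n+r. \]
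A vector of $\mathrm T_m\mathfrak D(\Pi)$ is given by a cocycle $u$ on $\Gamma$ with values in Killing fields, which is a coboundary on each cusp group, together with $u$-equivariant velocities for the lifted spikes and horoballs. The vector is zero when these data are induced by a single Killing field.

In a spike we use upper half-plane coordinates with the ideal point at $\infty$ and $\wt\Pi\subset\{0\le x\le1\}$. Suppose each end of a geodesic of $\wt\Pi$ is either ideal or orthogonal to $\partial\wt\Pi$. Then, looking at its Euclidean radius,
\begin{equation}\label{eq:thin}
\text{the geodesic is vertical or stays in }\{y\le1\}.
\end{equation}
Fix disjoint embedded neighbourhoods $U_s=\{y\ge y_s\}$ of the spikes $s$, with $y_s\ge2$.

\subsection{Admissible deformations}
A \emph{line} is a complete geodesic contained in $\Pi$ with no end in an undecorated spike. It may cross itself, or be a component of $\partial\Pi$. A \emph{horoball connection} is a line with both ends in decorated spikes, and its length is the signed distance between the horoballs. Let $\cH$ be the set of closed geodesics and horoball connections. The cone of \emph{weakly admissible} deformations is
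\[ \adm=\{v\in \mathrm T_m\mathfrak D(\Pi)\mid \dd l_\beta(v)\ge0\text{ for all }\beta\in\cH\}. \]
It is the closure of the cone of uniformly lengthening deformations whenever the latter is nonempty. We write $\adm^+$ for its set of rays. A \emph{face} is a nonempty convex subcone $F$ such that $v,v'\in\adm$ and $v+v'\in F$ imply $v,v'\in F$. The smallest face containing $v$ is
\[ F(v)=\{v'\in\adm\mid v-\varepsilon v'\in\adm\text{ for some }\varepsilon>0\}, \]
and a face equals $F(v)$ exactly when $v$ is in its relative interior.

Let $\phi_t$ be the geodesic flow on the unit tangent bundle of $\mathbb H^2/\Gamma$, compactified by one fixed point $*$. We identify a set of lines with the set of its unit tangent vectors, in both directions. The set $\Omega$ of all lines is closed. For a closed set of lines $Z$, put $\widehat Z=Z\cup\{*\}$, and let $|Z|\subset\Pi$ be the union of its lines.

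For $z,z'\in\widehat Z$, write $z\ch z'$ if for all $\varepsilon,t_0>0$ there are points $z=z_1,\dots,z_k=z'$ of $\widehat Z$, with $k\ge2$, and times $t_i\ge t_0$, such that $\phi_{t_i}z_i$ is $\varepsilon$-close to $z_{i+1}$. The point $z$ is \emph{chain recurrent} if $z\ch z$. Chain recurrent points fall into \emph{classes} under the relation $z\ch z'\ch z$. A class $C$ is \emph{symmetric} if $C=-C$; the class of $*$ is symmetric. The elements of $\cH$ that lie in $Z$ are chain recurrent.

\subsection{Arc complexes}
A \emph{generalized arc} is one of the following:
\begin{enumerate}
\item a simple geodesic segment orthogonal to $\partial\Pi$ at both ends;
\item a simple geodesic ray that leaves $\partial\Pi$ orthogonally and runs out a decorated spike;
\item a \emph{corner arc}, the horocyclic boundary of $U_s$ for a decorated spike $s$;
\item a \emph{spiral}, a simple infinite geodesic ray that leaves $\partial\Pi$ orthogonally and stays in a compact set.
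\end{enumerate}
The first three types are called \emph{arcs}. They represent the vertices of the arc complex of \cite{GP}, once each and in minimal position. The \emph{feet} of a geodesic generalized arc are its endpoints on $\partial\Pi$, and the foot of a corner arc is the symbol $s$. By \eqref{eq:thin} and Fact (G2) of Appendix~\ref{app:facts}, one compact set contains all generalized arcs, apart from the tails of type 2.

A \emph{combination} is a finite sum $\sigma=\sum t_a a$ of generalized arcs with weights $t_a>0$. It is a \emph{system} if its members are pairwise disjoint. It is determined by the measure $\mu_\sigma$ that gives mass $t_a$ to each foot of $a$, and we use the weak topology on these measures.

Let $Z(\sigma)$ be the closed set of lines that miss $\sigma$. Each lift of a geodesic generalized arc cuts $\wt\Pi$ into two convex pieces. Hence:
\begin{equation}\label{eq:quad}
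\begin{array}{c}\text{if two lifted lines of $Z(\sigma)$ cross, the four sides of}\\ \text{the ideal quadrilateral they span are in $Z(\sigma)$.}\end{array}
\end{equation}
If $a$ is a spiral of a system $\sigma$, the limit set $\omega(a)$ of $\dot a(t)$ lies in $Z(\sigma)$, within a single class.

\begin{definition}
Two spirals $a,a'$ of a system $\sigma$, possibly equal, are \emph{linked} if $\omega(a)\ch-\omega(a')$ in $\widehat Z(\sigma)$. The system is \emph{balanced} if it is a nonnegative combination of arcs and of sums $a+a'$ of linked spirals. Let $\overline W$ be the space of balanced systems, and $W\subset\overline W$ the space of systems without spirals. Their subspaces of total mass $1$ are the \emph{completed arc complex} $\cA(\Pi)$ and the arc complex $\mathcal A(\Pi)$.
\end{definition}

\subsection{Strip deformations}
Parametrize a geodesic generalized arc $a$ by arclength from a foot. Its \emph{width} is
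\[ w_a(t)=\frac{e^{-t}+e^{t-L}}{1-e^{-L}}\ \text{ if $a$ has length $L<\infty$},\qquad w_a(t)=e^{-t}\ \text{ otherwise}. \]
In both cases $w_a'(0)=-1$. Coorient each lift $\tilde a$, and let $K_{\tilde a}$ be the Killing field equal along $\tilde a$ to $w_a$ times the unit normal. Let $\epsilon_{\tilde a}(p)\in\{-1,0,1\}$ record the side of $\tilde a$ on which $p$ lies. Fix a base point $p_0$ and set
\[ \psi_a(p)=\sum_{\tilde a}\tfrac12\bigl(\epsilon_{\tilde a}(p)-\epsilon_{\tilde a}(p_0)\bigr)K_{\tilde a},\qquad X_a(p)=\psi_a(p)(p). \]
We have $|w_a'|\le w_a$, the width decays exponentially away from the feet, and a unit segment has boundedly many lifts meeting a given compact set $D\subset\wt\Pi$. So the lifts that meet $D$ at distance at least $k$ from their feet satisfy
\begin{equation}\label{eq:tail}
\sum\|K_{\tilde a}\|\le \mathrm{const}(D)\,e^{-k},\quad\text{uniformly in }a.
\end{equation}
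In particular the series converges locally uniformly. The \emph{strip deformation} $f(a)$ has cocycle $u(\gamma)=\psi_a(\gamma p)-\gamma_*\psi_a(p)$. It moves each lifted spike and horoball by $\psi_a(p)$, where $p$ is any point deep in that spike.

For the corner arc $a$ at $s$, let $f(a)$ shrink the horoball at unit speed and change nothing else. This is also the effect of an ordinary strip that cuts off $s$, with its waist at the foot of the perpendicular from $s$. Put $\psi_a=0$, and let $X_a$ be $y\partial_y$ on $U_s$ and $0$ elsewhere. Extend $f$, $\psi$ and $X$ linearly to combinations.

A Killing field has constant tangential component along a geodesic. Therefore, along a line or geodesic generalized arc $g$, the function $\langle X_\sigma,\dot g\rangle$ is a nondecreasing jump function. It jumps by $t_aw_a\sin\theta$ where $g$ crosses a geodesic member $a$ at angle $\theta$, and by $t_a$ where $g$ crosses a corner arc. Let $I_\sigma(g)$ be the sum of the jumps. By \eqref{eq:tail}, $I_\sigma$ is bounded on unit segments, and it tends to $0$ on segments converging to a compact segment that misses $\sigma$. The first variation of length gives, as in \cite[\S2.1]{DGK},
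\begin{equation}\label{eq:sine}
\dd l_\beta(f(\sigma))=I_\sigma(\beta)\qquad(\beta\in\cH).
\end{equation}
Thus $f$ takes values in $\adm$.

\begin{proposition}\label{prop:homeo}
The map $f:\overline W\to\adm$ is a homeomorphism, and $W$ is dense in $\overline W$.
\end{proposition}

\section{Main result}\label{sec:main}

\subsection{Spread subsets}
\begin{definition}
Let $\lambda\subset\Pi$ be a geodesic lamination, possibly empty, whose leaves are lines with no end in a cusp. The union $P$ of $\lambda$ and of all components of $\Pi\sm\lambda$ that do not meet $\partial\Pi$ is called a \emph{spread subset}.

Let $\Pi_1,\dots,\Pi_\kappa$ be the metric completions of the components of $\Pi\sm P$. Their boundary components that come from $\lambda$ are the \emph{sides} of $P$. Let $L(P)$ be the set of lines contained in $P$. We call $P$ \emph{recurrent} if every side is chain recurrent in $\widehat L(P)$.
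\end{definition}

We regard every spike of $\Pi_\iota$ as decorated, except for the undecorated spikes of $\Pi$. Let $h_\iota$ be the number of noncompact sides in $\partial\Pi_\iota$, and put
\[ d(P)=\sum_\iota\,(N_{\Pi_\iota}-h_\iota). \]
Let $o(P)$ be the number of components of $P$ that are compact orientable laminations. A component that is a simple closed geodesic always counts. Finally, let $\cA(\Pi,P)\subset\cA(\Pi)$ consist of the systems disjoint from $P$, and let $F_P$ be the image under $f$ of all balanced systems disjoint from $P$.

\subsection{Statements}
\begin{theorem}\label{thm:B}
Let $\Pi$ be any surface as in Section~\ref{sec:type}.
\begin{enumerate}
\item The strip map induces a homeomorphism $\cA(\Pi)\to\adm^+$, and $\mathcal A(\Pi)$ is dense in $\cA(\Pi)$.
\item The faces of $\adm$ are exactly the sets $F_P$, where $P$ ranges over the recurrent spread subsets.
\item For recurrent spread subsets, $F_P\subset F_{P'}$ if and only if $P\supset P'$.
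\item If $P$ is recurrent, $v$ is in the relative interior of $F_P$, and $\beta\in\cH$, then $\dd l_\beta(v)=0$ if and only if $\beta\subset P$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dim}
For every recurrent spread subset, $\dim F_P=d(P)-o(P)$. The space $\cA(\Pi,P)$ is a sphere if $P$ is the largest recurrent spread subset, and a closed ball otherwise. Its dimension is $d(P)-o(P)-1$.
\end{proposition}

\begin{remark}
A finite arc complex is compact, so it equals its completion. For the four families of \cite{GP}, a side that spirals onto the closed geodesic is never chain recurrent: a chain could leave that geodesic only along a line spiralling the other way, and such a line crosses the side. So the recurrent spread subsets other than $\varnothing$ and $\Pi$ are the spread subsets of \cite{GP}. We recover their main theorem, for our choice of strips.
\end{remark}

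\subsection{Proof of Theorem~\ref{thm:B}}
For a combination $\sigma$, let $R(\sigma)$ be the set of lines that are chain recurrent in $\widehat Z(\sigma)$. The \emph{rigid locus} $P(\sigma)$ is what remains of $\Pi$ after removing the components of $\Pi\sm|R(\sigma)|$ that meet $\partial\Pi$. Every member of $\sigma$ is connected, meets $\partial\Pi$ and misses $|R(\sigma)|$. Hence $\sigma$ is disjoint from $P(\sigma)$.

\begin{proposition}\label{prop:rigid}
Let $\sigma$ be a combination.
\begin{enumerate}
\item[(i)] The set $R(\sigma)$ depends only on $f(\sigma)$.
\item[(ii)] The set $P(\sigma)$ is a recurrent spread subset.
\item[(iii)] If a generalized arc $a$ is disjoint from $P(\sigma)$, then $I_a\le\mathrm{const}\cdot I_\sigma$ on $\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B} assuming Propositions~\ref{prop:homeo} and~\ref{prop:rigid}]
Point 1 is Proposition~\ref{prop:homeo}. Let $v=f(\sigma)$ for a combination $\sigma$. By (iii) and \eqref{eq:sine}, $F_{P(\sigma)}\subset F(v)$.

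Conversely, suppose $f(\sigma')\in F(v)$. By surjectivity of $f$ we can write $v=f(\varepsilon\sigma'+\sigma'')$. By (i), $R(\sigma)=R(\varepsilon\sigma'+\sigma'')\subset R(\sigma')$. Thus
\begin{equation}\label{eq:mono}
f(\sigma')\in F(f(\sigma))\ \Longrightarrow\ P(\sigma)\subset P(\sigma').
\end{equation}
In particular $\sigma'$ misses $P(\sigma)$. So $F(f(\sigma))=F_{P(\sigma)}$, and by (ii) every face has the announced form.

Now let $P$ be a recurrent spread subset. Lemma~\ref{lem:tri} gives a system $\tau$ with $Z(\tau)=L(P)$. The set $|R(\tau)|$ lies in $P$ and contains all its sides. It also contains the components of $\partial\Pi$ that lie in $P$, since these belong to $\cH$. So the components of $\Pi\sm|R(\tau)|$ that meet $\partial\Pi$ are exactly the components of $\Pi\sm P$. Hence $P=P(\tau)$, and $F_P=F(f(\tau))$ is a face. This proves point 2.

In point 3, one implication is obvious. The other is \eqref{eq:mono} applied to the systems $\tau$ of $P'$ and $P$.

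In point 4, write $v=f(\sigma)$. Then $P(\sigma)=P$ by point 3. If $\dd l_\beta(v)=0$, then $\beta\in Z(\sigma)$, so $\beta\in R(\sigma)$ and $\beta\subset P$. If $\beta\subset P$, then $\beta$ misses $\sigma$.
\end{proof}

\section{The strip map is a homeomorphism}\label{sec:homeo}

\subsection{Comparing two strip deformations}\label{sec:compare}
Let $\sigma,\sigma'$ be combinations with $f(\sigma)=f(\sigma')$. For a suitable Killing field $K_0$, the field
\[ Y=X_\sigma-X_{\sigma'}-K_0 \]
descends to $\Pi$, and deep in each spike the Killing fields $\psi_\sigma-\psi_{\sigma'}-K_0$ fix the ideal point. There
\begin{equation}\label{eq:Y}
Y=(b_0+b_1x)\,\partial_x+(b_1+t-t')\,y\partial_y,
\end{equation}
where $b_0$ takes finitely many values, $b_1$ is constant, and $t,t'$ are the weights of the corner arc in $\sigma,\sigma'$. If the spike is decorated, then $b_1+t-t'=0$, because the two motions of the horoball agree. Deep in a cusp, $Y$ is an invariant Killing field, hence parabolic or zero. So $|Y|\to0$ in the cusps and decorated spikes. Also, the normal component of $Y$ along $\partial\Pi$ decays exponentially in all spikes.

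On the vectors $z$ for which $\phi_{[-1/2,1/2]}z$ lies over $\Pi$, define
\[ \eta(z)=\int_{-1/2}^{1/2}\langle Y,\phi_tz\rangle\,\dd t. \]
This function is odd. It is continuous, by \eqref{eq:tail} and because the jump across a lift $\tilde a$ is normal to $\tilde a$. With $\eta(*)=0$ it is continuous on $\widehat\Omega$. Along a line of $Z(\sigma)$ it is nonincreasing, and it is constant exactly when the line also misses $\sigma'$.

\begin{lemma}\label{lem:lyap}
If $z\ch z'$ in $\widehat Z(\sigma)$, then $\eta(z)\ge\eta(z')$.
\end{lemma}
\begin{proof}
On a minimal invariant set $M\subset\widehat Z(\sigma)$, the function $\eta$ is constant, so the lines of $M$ also miss $\sigma'$. We claim that these constants take finitely many values.

Suppose a lifted line $g$ of $M$ crosses a lifted line $g'$ of a minimal set $M'$, possibly equal to $M$. By \eqref{eq:quad}, the two lines from the negative end of $g$ to the ends of $g'$ miss $\sigma+\sigma'$, so $\eta$ is constant along each. They are asymptotic to $g$ in the past and to $\pm g'$ in the future. Hence $\eta(M)=\eta(M')$ and $\eta(M)=-\eta(M')$, so $\eta(M)=0$. The remaining minimal sets, other than $\{*\}$, project at most two-to-one onto pairwise disjoint minimal laminations. There are finitely many of those by (G1). This proves the claim.

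We finish by the usual trapping argument \cite{Co}. Suppose $\eta(z)<b<\eta(z')$, where $b$ is not one of these values. Every orbit in the compact set $A=\{\eta\le b\}\cap\widehat Z(\sigma)$ enters $\{\eta<b\}$, since otherwise its limit set would contain a minimal set with value $b$. By compactness there are $t_0,\delta>0$ with $\phi_t(A)\subset\{\eta\le b-\delta\}$ for all $t\ge t_0$. Chains from $z$ with times at least $t_0$ and small enough jumps therefore stay in $A$, and never reach $z'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}(i)]
By the lemma, $\eta$ is constant along each line of $R(\sigma)$, so $R(\sigma)\subset Z(\sigma')$. By (C2), $R(\sigma)\subset R(\sigma')$. The reverse inclusion follows by symmetry.
\end{proof}

\subsection{Injectivity}
\begin{lemma}\label{lem:inj}
The map $f$ is injective on $\overline W$.
\end{lemma}
\begin{proof}
Keep the notation above, with $\sigma$ and $\sigma'$ balanced systems. Let $\nu$ be the component of $Y$ along the outward unit normal $\mathbf n$ of $\partial\Pi$. The fields of corner arcs are tangent to $\partial\Pi$. So between feet, $\nu$ is the normal component of a Killing field along a geodesic, and $\nu''=\nu$.

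When we pass a foot of $a$ in the direction of the unit tangent vector $e$, the field $X_a$ gains a Killing field $K$ equal to $w_ae$ along $a$. At the foot,
\[ \langle K,\mathbf n\rangle=0,\qquad\langle\nabla_eK,\mathbf n\rangle=-\langle\nabla_{\mathbf n}K,e\rangle=w_a'(0)=-1. \]
Thus $\nu$ is continuous, and $-\nu''+\nu=\mu_\sigma-\mu_{\sigma'}$ on $\partial\Pi$. Since $\nu$ decays exponentially, integration by parts gives
\begin{equation}\label{eq:energy}
\int_{\partial\Pi}(\nu'^2+\nu^2)=\int_{\partial\Pi}\nu\,\dd\mu_\sigma-\int_{\partial\Pi}\nu\,\dd\mu_{\sigma'}.
\end{equation}

Let $a$ be a geodesic member of $\sigma$, issued from the foot $q$. It crosses no member of $\sigma$, so $\langle Y,\dot a\rangle$ is nonincreasing, with initial value $-\nu(q)$.
\begin{itemize}
\item If $a$ has a second foot $q'$, the final value is $\nu(q')$. So $\nu(q)+\nu(q')\le0$.
\item If $a$ runs out a decorated spike, the limit value is $0$. So $\nu(q)\le0$.
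\item If $a$ is a spiral linked to a spiral $a'$ with foot $q'$, choose $z\in\omega(a)$ and $z'\in\omega(a')$. By Lemma~\ref{lem:lyap},
\[ -\nu(q)\ge\eta(z)\ge\eta(-z')=-\eta(z')\ge\nu(q'). \]
So again $\nu(q)+\nu(q')\le0$.
\end{itemize}
As $\sigma$ is balanced, $\int\nu\,\dd\mu_\sigma\le0$. Exchanging $\sigma$ and $\sigma'$ changes the sign of $Y$, so $\int\nu\,\dd\mu_{\sigma'}\ge0$. By \eqref{eq:energy}, $\nu=0$.

Hence $\mu_\sigma=\mu_{\sigma'}$ on $\partial\Pi$, so the geodesic parts of $\sigma$ and $\sigma'$ coincide and $\psi_\sigma=\psi_{\sigma'}$. Then $K_0$ is tangent to every component of $\partial\wt\Pi$, which forces $K_0=0$. Thus $b_1=0$ in \eqref{eq:Y}, and the corner arcs have equal weights too.
\end{proof}

\subsection{Limits of arcs}
\begin{lemma}\label{lem:lim}
Every sequence $\sigma_j\in W$ of bounded mass has a subsequence that converges to a balanced system $\sigma$, with $f(\sigma_j)\to f(\sigma)$.
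\end{lemma}
\begin{proof}
A system in $W$ has at most $N_\Pi$ members (Lemma~\ref{lem:tri}). After extraction, write $\sigma_j=\sum_i t_{i,j}a_{i,j}$, where weights and feet converge and, for each $i$, the arcs $a_{i,j}$ are either all equal or pairwise distinct of one type. By \eqref{eq:tail}, the terms whose weights tend to $0$ can be discarded.

Consider a nonconstant sequence $a_j=a_{i,j}$, and the normal geodesic $a$ issued from a limit of its feet. If $a$ hit $\partial\Pi$ again or went deep into a spike, the $a_j$ would eventually do so in the same homotopy class, and would all be equal. So $a$ is an infinite ray in a compact set. Transverse crossings are stable, so $a$ is a spiral, and the limits obtained for all $i$ are equal or disjoint. They form a system $\sigma$ with $\sigma_j\to\sigma$. A sequence of type 1 contributes a sum $a+a'$ of two spirals, and a sequence of type 2 contributes one spiral $a$.

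Evaluate the series $\psi_{a_j}$ at points off the lifts of $\sigma$, taking $p_0$ to be such a point. In type 1, split each term according to the two exponentials in $w_{a_j}$. The series converge termwise, with uniformly small tails by \eqref{eq:tail}. Hence $f(a_j)$ tends to $f(a)+f(a')$, respectively $f(a)$.

It remains to see that $\sigma$ is balanced. Remove from $a_j$, at each foot, an initial segment whose length tends slowly to infinity. What remains accumulates only on $\widehat Z(\sigma)$, since a limit line crossing $\sigma$ would force $a_j$ to cross $\sigma_j$. In type 1, (C3) gives $\omega(a)\ch-\omega(a')$. In type 2 it gives $\omega(a)\ch *$. By reversal $*\ch-\omega(a)$, so $a$ is linked to itself.
\end{proof}

\subsection{Surjectivity}
\begin{proof}[Proof of Proposition~\ref{prop:homeo}]
We may assume $N:=N_\Pi>0$. Let $W'$ be the closure of $W$ in the space of measures. By Lemma~\ref{lem:lim}, $W'\subset\overline W$, the map $f$ is continuous on $W'$, and the part of $W'$ of mass $1$ is compact. Since $f$ is injective and homogeneous, it maps $W'$ homeomorphically onto a closed subcone of $\adm$. It suffices to show that this subcone is $\adm$, for injectivity then gives $W'=\overline W$.

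Fix a maximal system of arcs $\tau$. By Lemma~\ref{lem:tri}, it has $N$ members and meets every line. The map $f$ is linear and injective on the weightings of $\tau$, so the interior $\Lambda^\circ$ of $\adm$ is nonempty.

Suppose $\sigma\in W'$ and $f(\sigma)\in\Lambda^\circ$. Then $I_\sigma\ge\varepsilon I_\tau$ on $\cH$ for some $\varepsilon>0$. In particular $\sigma$ meets every element of $\cH$. Moreover $\sigma$ has no spiral. Otherwise $Z(\sigma)$ would contain a compact minimal set, and (G3) would give closed geodesics $\beta_j$ accumulating only on it. We would have $I_\sigma(\beta_j)/l_{\beta_j}\to0$, whereas $I_\tau(\beta_j)/l_{\beta_j}$ is bounded below by compactness.

Let $B$ be the union of the linear spans of $f(a_1),\dots,f(a_k)$, over all families of $k\le N-2$ arcs. It is a countable union of subspaces of codimension at least $2$. So $\Lambda^\circ\sm B$ is connected and dense in $\adm$.

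A point of $f(W')\cap\Lambda^\circ\sm B$ is the image of a system of $N$ or $N-1$ arcs that meets every element of $\cH$. In the first case it is clearly interior to $f(W')$. In the second case, Lemma~\ref{lem:tri} completes the system in two ways. The two resulting simplicial cones have images on opposite sides of their common wall, by injectivity. So the point is again interior to $f(W')$.

Thus $f(W')$ meets $\Lambda^\circ\sm B$ in a nonempty, relatively open and closed set. Therefore $f(W')=\adm$.
\end{proof}

\section{The rigid locus}\label{sec:rigid}
Fix a combination $\sigma$, and write $Z$, $R$, $P$ for $Z(\sigma)$, $R(\sigma)$, $P(\sigma)$.

\subsection{Structure}
If $k\in Z$ is asymptotic to $g\in R$ in the past and to $g'\in R$ in the future, then $g\ch k\ch g'$, because asymptotic rays have the same limit set.

\begin{lemma}\label{lem:pairs}
Let $g,g'$ be distinct lifted lines of $R$.
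\begin{enumerate}
\item[(a)] Suppose they have no common endpoint, and the four lines joining an end of $g$ to an end of $g'$ are in $Z$. Then all six lines lie in one symmetric class. This applies if $g$ and $g'$ cross.
\item[(b)] Suppose they are oriented towards a common endpoint $p$, so that they lie in the same class $C$. If no lifted member of $\sigma$ converges to $p$ between them, then the third side $k$ of the ideal triangle they span is in $Z$, and $C\ch-C$. Moreover $k\in R$ if and only if $C=-C$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the four lines give $g\ch\pm g'\ch g$. The last assertion follows from \eqref{eq:quad}.

In (b), a geodesic member of $\sigma$ crossing $k$ would enter the triangle. It meets neither $g$ nor $g'$, so it would converge to $p$. No corner arc meets $k$, since the ends of $k$ are ends of $g$ and $g'$. So $k\in Z$, and $k$ runs from $C$ to $-C$.
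\end{proof}

\begin{lemma}\label{lem:struct}
The set $P$ is a recurrent spread subset. If $C$ is a nonsymmetric class, then $|C|$ is a compact lamination, oriented by $C$, which is open and closed in $P$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the lamination formed by the lines of $R$ that cross no line of $R$.

Suppose a lifted line $g\in R$ ends at the fixed point of a parabolic $\gamma\in\Gamma$. Its class contains $*$, so it is symmetric. Lemma~\ref{lem:pairs}(b), applied to $g$ and $\gamma^2g$, gives a line of $R$ that crosses $\gamma g$. So no leaf of $\lambda$ ends in a cusp.

Let $E$ be a component of $\Pi\sm|R|$ that meets $\partial\Pi$. Suppose a frontier point of a lift $\wt E$ lay on a line of $R$ crossed by another. By Lemma~\ref{lem:pairs}(a), that point would be inside an open ideal quadrilateral with sides in $R$. Then $\wt E$ would be contained in the quadrilateral and would miss $\partial\wt\Pi$, which is false. So the frontier of $E$ lies in $\lambda$, and $E$ is a component of $\Pi\sm\lambda$. Since also $\partial\Pi\cap|R|\subset\lambda$, the set $P$ is the spread subset defined by $\lambda$. Its sides lie in $R\subset L(P)$, so $P$ is recurrent by (C2).

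Now let $C$ be nonsymmetric. It avoids $*$, so it is compact. By Lemma~\ref{lem:pairs}(a), $|C|\subset\lambda$. The disjoint compact sets $C$ and $-C$ orient $|C|$ continuously. A leaf of $\lambda$ whose closure meets $|C|$ lies in $|C|$, because classes are closed and invariant. By (G1), $|C|$ is therefore open in $\lambda$.

It remains to show that if a leaf $g$ bounds a lifted component $\Delta$ of $P\sm\lambda$, then its class is symmetric. All lines in $\overline\Delta$ miss $\sigma$. If $\Delta$ is an ideal triangle, apply Lemma~\ref{lem:pairs}(b). Otherwise $\Delta$ has a boundary leaf with no endpoint in common with $g$, and we apply Lemma~\ref{lem:pairs}(a).
\end{proof}

\subsection{Length estimates}
For functions on $\cH$, write $A\lesssim B$ if $A\le\mathrm{const}\cdot B$. Let $\ell_D(\beta)$ be the time that $\beta$ spends in a set $D$.

\begin{lemma}\label{lem:visits}
If $D\subset\Pi\sm P$ is compact, then $\ell_D\lesssim I_\sigma$.
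\end{lemma}
\begin{proof}
Suppose instead that $\ell_D(\beta_j)>j^2I_\sigma(\beta_j)$ for all $j$. Run through each closed $\beta_j$ enough times that $\ell_D(\beta_j)\ge j$.

If $\ell_D(\beta_j)<j$ infinitely often, those $\beta_j$ are horoball connections meeting $D$, with $I_\sigma(\beta_j)\to0$. They accumulate only on $\widehat Z$. By (C3), there is a vector $z$ over $D$ with $*\ch z\ch*$.

Otherwise, $\beta_j$ contains a segment that spends time $j$ in $D$ and has $I_\sigma\le2/j$. Cut it into three parts, each spending time $j/3$ in $D$. The middle parts accumulate only on $\widehat Z$. They contain more and more tangent vectors over $D$, at times pairwise at least $\sqrt j$ apart. By compactness two of these vectors are $o(1)$-close. Then (C3) gives a vector $z$ over $D$ with $z\ch z$.

In both cases $D$ meets $|R|\subset P$, a contradiction.
\end{proof}

Call a function on $\cH$ \emph{local} if it is a sum or integral of contributions from the passages of $\beta$ through a fixed compact subset of $\Pi\sm P$, and each unit segment contributes a bounded amount in absolute value. Applying Lemma~\ref{lem:visits} to a slightly larger compact set, we see that the absolute value of a local function is $\lesssim I_\sigma$.

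Let $S=\{0<x<1,\ y\ge y_S\}$, with $y_S$ large, be a spike of some $\Pi_\iota$ that is not in a spike of $\Pi$. Both of its boundary geodesics are sides of $P$. Define
\[ J_S(\beta)=\sum 1/\rho, \]
where the sum runs over the crossings of $\beta$ with the ray $\{x=\frac12,\ y\ge y_S\}$, and $\rho$ is the Euclidean radius of the corresponding lift of $\beta$.

Suppose a spiral $a$ disjoint from $P$ runs out $S$. Its tail is vertical, with width $c_a/y$ for some $c_a>0$. At a crossing $\sin\theta=y/\rho$, so the crossing contributes $c_a/\rho$ to $I_a$. If a passage of $\beta$ through $S$ crosses only one of the two vertical rays, it meets the compact horocyclic segment joining their initial points. The part of $a$ outside $S$ is also compact. Thus $I_a-c_aJ_S$ is bounded by a local function, and
\begin{equation}\label{eq:J}
|I_a-c_aJ_S|\lesssim I_\sigma.
\end{equation}

Let $C$ be a nonsymmetric class. By Lemma~\ref{lem:struct}, the spikes of $\Pi\sm|C|$ bounded by leaves of $|C|$ are of the kind just considered. Call such a spike \emph{inward} if $C$ points towards its ideal vertex, and \emph{outward} otherwise.

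\begin{lemma}\label{lem:flow}
We have $\bigl|\sum_{S\text{ inward}}J_S-\sum_{S\text{ outward}}J_S\bigr|\lesssim I_\sigma$.
\end{lemma}
\begin{proof}
We build a vector field $V$ supported near $|C|$. On $|C|$ it is the unit tangent field given by $C$. Next to each side contained in $|C|$, it is the Killing field that translates along that side at unit speed in the direction $C$. In an inward spike we use these fields up to the middle ray:
\[ V=x\partial_x+y\partial_y\ \text{ for }x<\tfrac12,\qquad V=(x-1)\partial_x+y\partial_y\ \text{ for }x>\tfrac12. \]
In an outward spike we use the opposite fields. We join these fields to each other and to $0$, piecewise smoothly, within a compact subset of $\Pi\sm P$. This is possible because $|C|$ is open in $P$.

If $\beta\in\cH$ is a leaf of $|C|$, the left side of the inequality vanishes. Otherwise, by (G1), $\beta$ meets $|C|$ in a set of measure zero, on which $\langle V,\dot\beta\rangle$ is Lipschitz. The increments of $\langle V,\dot\beta\rangle$ over the complementary intervals therefore add up to its total increment. This total is $0$, because $\beta$ is closed or leaves the support of $V$ at both ends.

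Crossing the middle ray of a spike contributes $-1/\rho$ if the spike is inward, and $1/\rho$ if it is outward. Everywhere else $V$ is locally a Killing field, except in a compact subset of $\Pi\sm P$. So the remaining contributions form a local function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}(ii) and (iii)]
Part (ii) is in Lemma~\ref{lem:struct}. For (iii), let $a$ be disjoint from $P$.

If $a$ is an arc, then by \eqref{eq:thin} lines cross it only in a compact subarc, so $I_a$ is local. The same holds if $a$ is a spiral with compact closure in $\Pi\sm P$.

Otherwise $a$ is a spiral that comes arbitrarily close to the sides of some $\Pi_\iota$. A geodesic that passes very close to a noncompact side without crossing it follows that side deep into a spike. So by \eqref{eq:thin} and (G2), applied in $\Pi_\iota$, one of two cases occurs.

\emph{Case 1: $a$ spirals onto a closed side, of length $l$.} Lift a thin collar of this side in $\Pi_\iota$ to $\{0<x<\varepsilon y\}$, with $\varepsilon<1$, so that the tail of $a$ lifts to vertical rays. These rays have abscissae $x_k=e^{kl}x_0$, for $k\in\mathbb Z$, and widths $\mathrm{const}\cdot x_k/y$. A half-circle of radius $\rho$ that meets the collar lies in $\{x\le3\rho\}$. So one passage through the collar contributes at most $\mathrm{const}\cdot\sum_{x_k\le3\rho}x_k/\rho$ to $I_a$, which is bounded.

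Every passage of $\beta\in\cH$ has an end on the outer boundary of the collar. If it reaches $\{x<\varepsilon y/2\}$, it traverses a fixed compact annulus in $\Pi\sm P$. By Lemma~\ref{lem:visits}, the number of such passages is $\lesssim I_\sigma$. The crossings with $a$ outside this inner collar form a local function. Hence $I_a\lesssim I_\sigma$.

\emph{Case 2: $a$ runs out a spike $S$ of $\Pi_\iota$.} By \eqref{eq:J}, it suffices to show that $J_S\lesssim I_\sigma$. If some spiral of $\sigma$ runs out $S$, this follows from \eqref{eq:J} applied to that spiral.

If none does, apply Lemma~\ref{lem:pairs}(b) to the two sides of $S$. Their class $C$, oriented so that $S$ is inward, satisfies $C\ch-C$. The third side $k$ is crossed by $a$, so $k\notin R$ and $C\ne-C$.

Every outward spike $S'$ of $C$ must then contain the tail of a spiral of $\sigma$. Otherwise Lemma~\ref{lem:pairs}(b) would give $-C\ch C$, and so $C=-C$. Hence $J_{S'}\lesssim I_\sigma$ for all outward $S'$. Lemma~\ref{lem:flow} now gives $J_S\lesssim I_\sigma$.
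\end{proof}

\section{The dimension of a face}\label{sec:dim}
A closed side of $P$ is a \emph{lone loop} if it is a component of $\partial\Pi$ or is one-sided in $\Pi$. Lone loops are components of $P$, and are counted in $o(P)$. Let $e(P)$ be their number.

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Let $\tau$ be the system of Lemma~\ref{lem:tri}. We saw in the proof of Theorem~\ref{thm:B} that $P(\tau)=P$.

Consider a system $\sigma$ with $Z(\sigma)=L(P)$. Each orientation of a component counted by $o(P)$ is open and closed in $\widehat L(P)$. By Lemma~\ref{lem:struct}, these orientations are exactly the nonsymmetric classes. A spiral converging to such a class $C$ is linked precisely to the spirals converging to $-C$, and every other spiral is linked to itself. So $\sigma$ is balanced if and only if, for each of these $o(P)$ components, the spirals that converge to it in the two directions have equal total weights.

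On the $d(P)-e(P)$ weights of $\tau$, this imposes $o(P)-e(P)$ equations. They involve disjoint sets of variables, and each has terms of both signs by Lemma~\ref{lem:tri}(d). The positive solutions thus form a nonempty open subset $O$ of a vector space of dimension $d(P)-o(P)$.

We claim that $O$ is open in the space of balanced systems disjoint from $P$. Let such systems $\sigma_j$ converge to a point of $O$. Each foot of a member $a$ of $\tau$ is then a limit of feet of members $a_j$ of $\sigma_j$. For large $j$ we have $a_j=a$. This is clear for corner arcs. In the other cases, a lift of $a_j$ follows a lift of $a$ to the same boundary component, or deep into the same spike, or close to the same closed side. By \eqref{eq:thin} and (G2), it ends at the same boundary component or ideal point, and the perpendicular with those ends is unique.

So the support of $\sigma_j$ contains that of $\tau$, and $Z(\sigma_j)=L(P)$. By Lemma~\ref{lem:tri}(c), any further member of $\sigma_j$ spirals onto a lone loop. Disjoint spirals converge to a lone loop in one direction only, so the balance condition excludes them. This proves the claim.

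By Proposition~\ref{prop:homeo}, $f(O)$ is open in $F_P$. Since $f$ is linear and injective on $O$, we get $\dim F_P=d(P)-o(P)$. Finally, the rays of a closed convex cone form a sphere if the cone is a linear subspace, and a closed ball otherwise. The only face that is a subspace is the smallest one.
\end{proof}

\appendix
\section{Chains, laminations and triangulations}\label{app:facts}

\subsection{Previous results}
The following facts hold for flows on compact metric spaces \cite{Co}. The third is immediate from uniform continuity.
\begin{itemize}
\item[(C1)] The relation $\ch$ is transitive, and $z\ch z'$ is equivalent to $-z'\ch-z$. Points of the past limit set of $z$ are chained to $z$, and $z$ is chained to the points of its future limit set. A limit set lies in one class.
\item[(C2)] The chain recurrent set is closed and invariant, and so is each class. Every point of the chain recurrent set is chain recurrent for the flow restricted to that set.
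\item[(C3)] Suppose orbit segments of the ambient flow have lengths tending to infinity and accumulate only on $\widehat Z$. If their endpoints converge to $z$ and $z'$, then $z\ch z'$ in $\widehat Z$.
\end{itemize}
The next facts are classical for finite-area hyperbolic surfaces; see \cite{CB,CEG} for (G1) and (G2). They pass to our surfaces by doubling and taking the orientation cover.
\begin{itemize}
\item[(G1)] A geodesic lamination is a finite union of minimal laminations and isolated leaves. It has finitely many complementary regions, each of finite type, and their boundary leaves are dense in it. Its direction field is Lipschitz, and it meets a transverse geodesic in a set of measure zero.
\item[(G2)] A simple geodesic that goes deep enough into a cusp runs out that cusp. A simple geodesic that comes close enough to a simple closed geodesic either crosses it or spirals onto it.
\item[(G3)] (Closing lemma.) For each compact minimal set $M$ of the geodesic flow, there is a sequence of closed orbits accumulating only on $M$.
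\end{itemize}

\subsection{Triangulations}
\begin{lemma}\label{lem:tri}
For every spread subset $P$ there is a system $\tau$, disjoint from $P$, such that:
\begin{enumerate}
\item[(a)] $\tau$ has $d(P)-e(P)$ members;
\item[(b)] $Z(\tau)=L(P)$;
\item[(c)] any generalized arc disjoint from $P\cup\tau$ spirals onto a lone loop;
\item[(d)] no member of $\tau$ converges to a lone loop, and every other component counted by $o(P)$ is approached by spirals of $\tau$ in both directions.
\end{enumerate}
For $P=\varnothing$, every maximal system of arcs has these properties, and has $N_\Pi$ members. A system of $N_\Pi-1$ arcs that meets every element of $\cH$ is contained in two maximal ones.
\end{lemma}
\begin{proof}
Turn each $\Pi_\iota$ into a surface with marked points, as follows. Contract each boundary component that is not a side to a \emph{blue} vertex; there is at least one. Put a \emph{red} vertex at each decorated spike. Contract each closed side to an interior red vertex, except that lone loops, like cusps, become unmarked punctures. The noncompact sides are then exactly the boundary edges with two red ends.

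Take a maximal family of disjoint, pairwise nonisotopic, essential topological arcs, each with a blue endpoint. Every complementary region has a blue vertex. A further arc could be drawn from that vertex unless the region is a triangle or a once-punctured monogon. So all regions are of these two kinds, and the Euler characteristic gives (a).

Choose a direction on each closed side that is not a lone loop. If a closed geodesic gives two sides, choose opposite directions on them. Realize each topological arc that cuts off a single decorated spike of $\Pi$ as a corner arc. Realize each of the others as a perpendicular to $\partial\Pi$ that ends on $\partial\Pi$, or runs out a spike, or spirals onto a closed side in the chosen direction. These are simple and disjoint, because two geodesics bound no bigon, and two perpendiculars bound no triangle with the boundary. They form $\tau$.

A triangle has at most two red vertices, and if it has two, they are the ends of a side of $P$. So a line that meets a triangle outside $P$ leaves it through $\tau$ in at least one direction. The same holds for a monogon, which contains no line except possibly its lone loop. This gives (b). A triangle contains no new generalized arc, and a monogon contains only spirals onto its lone loop. This gives (c).

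For (d), a two-sided interior closed geodesic is dealt with by our choice of directions. A component that is not a closed geodesic has a noncompact side, whose two ends lie in an inward and an outward spike. Each of these spikes receives a member of $\tau$, since no triangle has three red vertices.

Finally, let $P=\varnothing$, and let $N_\Pi-1$ arcs meet every element of $\cH$. They miss no closed geodesic, so they cut the marked surface into disks and once-punctured disks without interior vertices. By counting, exactly one region is a quadrilateral or a once-punctured digon. This region can be subdivided in two ways. Neither uses an arc with two red ends, because such an arc would give a horoball connection missed by the system.
\end{proof}

\section{Examples}\label{app:ex}

\paragraph{The one-holed torus.} Here $N_\Pi=3$, and $\adm^+$ is a polygon with infinitely many sides \cite{Gu}. A nonperipheral simple closed geodesic $\gamma$ is a recurrent spread subset. Its complement is a pair of pants, so $d=3$ and $o=1$, and $F_\gamma$ is a side of the polygon.

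There are two ways to add a leaf that spirals onto both sides of $\gamma$ so as to obtain an orientable lamination $P$. Both are recurrent. The complement is a crown with two spikes, so $d=2$ and $o=1$. These two subsets give the endpoints of the side $F_\gamma$.

An irrational minimal lamination also has $d=2$ and $o=1$, so it gives an extreme ray. In the last two situations the crown contains two spirals $a$ and $a'$. Their strip deformations lie on the same ray of $\adm$, and only the multiples of $a+a'$ are balanced. So the balance condition cannot be omitted from Theorem~\ref{thm:B}.

\paragraph{Filling laminations.} Let $\Pi$ be compact. Let $\lambda$ be a minimal lamination in its interior whose complement consists of ideal polygons and of crowns around the boundary components. Suppose the crowns have $k$ spikes in total. The union $P$ of $\lambda$ and the polygons is a recurrent spread subset, with $d(P)=k$. The face $F_P$ has dimension $k-1$ if $\lambda$ is orientable and there are no polygons, and dimension $k$ otherwise. Every nonzero point of $F_P$ is a strip deformation along spirals alone. In the relative interior of $F_P$, every closed geodesic is strictly lengthened.

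\end{document}
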